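\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\spl}{spl}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\Levy}{Levy}
\newcommand{\Qone}{\mathbb Q^1_\kappa}
\newcommand{\Qtwo}{\mathbb Q^2_\kappa}
\newcommand{\bP}{\mathbb P}
\newcommand{\bV}{\mathbf V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\concat}{{}^\frown}

\begin{document}

\title[A version of $\kappa$-Miller forcing collapses $2^\kappa$]
{A short proof that a version of $\kappa$-Miller forcing collapses $2^\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}

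\begin{abstract}
Suppose that $\cf(\kappa)>\omega$, that $2^{(\kappa^{<\kappa})}=2^\kappa$, and
that forcing with $([\kappa]^\kappa,\supseteq)$ makes $2^\kappa$ countable.
Mildenberger and Shelah proved that $\kappa$-Miller forcing with splitting
into arbitrary sets of size $\kappa$ then makes $2^\kappa$ countable too.
We prove their theorem by a counting argument, without fusion sequences.
The argument also covers the weaker hypothesis $2^{(2^{<\kappa})}=2^\kappa$.
\end{abstract}

\maketitle

\section{Introduction}

Miller forcing \cite{Miller} can be generalised to an uncountable cardinal
$\kappa$ in several ways. Mildenberger and Shelah \cite{MS} studied the
version $\Qtwo$ in which the splitting nodes are closed under limits and may
split into any set of size $\kappa$. Their main theorem
\cite[Theorem~3.13]{MS} says: if $\cf(\kappa)>\omega$,
$2^{(\kappa^{<\kappa})}=2^\kappa$, and $\Qone=([\kappa]^\kappa,\supseteq)$
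collapses $2^\kappa$ to $\omega$, then so does $\Qtwo$. We reprove this as
Theorem~\ref{main}, using only the definitions and the basic properties of
forcing. Section~\ref{S4} is not needed for that theorem. It treats the
hypothesis $2^{(2^{<\kappa})}=2^\kappa$ from the abstract of \cite{MS}, as
well as $\kappa$-Cohen reals and the Levy collapse.

The proof in \cite{MS} first builds a labelled tree that is dense in $\Qone$
(Lemma~2.5 there). It then builds a dense subset of $\Qtwo$ that is a union of
countably many antichains (Lemma~3.10), by a recursion of length $2^\kappa$
with two kinds of fusion in each step. We need neither construction. We take
any $\Qone$-name $\dot\tau$ for a surjection from $\omega$ onto $2^\kappa$
and, for each $n$, any maximal antichain of trees whose splitting sets all
decide $\dot\tau(n)$. Each of these trees records at most $\kappa^{<\kappa}$
values of $\dot\tau$. We show that the trees compatible with a given condition
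together record every ordinal below $2^\kappa$. So there are $2^\kappa$ of
them, and the collapse follows.

This count, Lemma~\ref{count}, is the new step. The tools around it have
precedents. Lemma~\ref{thin} is the thinning of
\cite[Lemmas~3.2 and~3.6]{MS}, with an explicit formula in place of the
fusion. Lemma~\ref{common} is the first half of the usual proof that forcings
with club splitting trees are countably closed (see, e.g.,
\cite[Section~1.3]{LM}), and a limit of $\omega$ splitting nodes is also used
in step $(\oplus)_7$ of \cite[Lemma~3.10]{MS}. Lemma~\ref{label} is the
standard passage from nowhere distributivity to a collapse; see Balcar and
Simon \cite{BS} and compare \cite[Lemma~3.12]{MS}. Failures of countable
distributivity for related tree forcings were obtained by Levine and
Mildenberger \cite{LM}.

In what follows $\kappa$ is an uncountable cardinal. The set
${}^{\kappa>}\kappa$ consists of the sequences $t$ of ordinals below $\kappa$
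with length $\lg(t)<\kappa$. The relation $s\trianglelefteq t$ means that $s$
is an initial segment of $t$, and $s\triangleleft t$ that it is a proper one.
A tree is a nonempty subset of ${}^{\kappa>}\kappa$ that is closed under
initial segments.

\begin{definition}[{\cite[Definition~1.1]{MS}}]\label{forcings}
\leavevmode
\begin{enumerate}
\item The conditions of $\Qone$ are the subsets of $\kappa$ of size $\kappa$.
\item For a tree $p$ and $\nu\in p$ put
$\set_p(\nu)=\{i<\kappa : \nu\concat\la i\ra\in p\}$. If this set has size
$\kappa$, we call $\nu$ a \emph{splitting node} and $\set_p(\nu)$ a
\emph{splitting set} of $p$. The set of splitting nodes is $\spl(p)$.
\item The conditions of $\Qtwo$ are the trees $p$ such that
\begin{enumerate}
\item every node of $p$ has an extension in $\spl(p)$;
\item whenever the union of an increasing sequence of fewer than $\kappa$
members of $\spl(p)$ has length below $\kappa$, it belongs to $\spl(p)$.
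\end{enumerate}
\end{enumerate}
In both forcings a condition is strengthened by passing to a subset.
\end{definition}

If $q\subseteq p$ are trees, then $\spl(q)\subseteq\spl(p)$. For
$t\in p\in\Qtwo$, the nodes of $p$ comparable with $t$ form a condition
$p^{\la t\ra}$, and all its splitting nodes extend $t$.

\section{Results about splitting nodes}

All the splitting sets of a condition can be shrunk at once.

\begin{lemma}\label{thin}
Let $D$ be dense in $\Qone$. Every $p\in\Qtwo$ has a strengthening $q$ whose
splitting sets all lie in $D$.
\end{lemma}

\begin{proof}
For each $\nu\in\spl(p)$ pick $b_\nu\in D$ with $b_\nu\subseteq\set_p(\nu)$,
and let
\[
q=\{t\in p : t(\lg(\nu))\in b_\nu
\text{ for all }\nu\in\spl(p)\text{ with }\nu\triangleleft t\}.
\]
This is a tree. For $\nu\in q$ we have $\set_q(\nu)=b_\nu$ if
$\nu\in\spl(p)$, and $\set_q(\nu)=\set_p(\nu)$ otherwise. So
$\spl(q)=q\cap\spl(p)$, and the splitting sets of $q$ lie in $D$.

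We check (a) and (b) of Definition~\ref{forcings}. Given $t\in q$, take
$t'\trianglerighteq t$ in $\spl(p)$ of least length. Every
$\nu\in\spl(p)$ with $\nu\triangleleft t'$ satisfies $\nu\triangleleft t$, so
$t'\in q$, and hence $t'\in\spl(q)$. Next, let $t\in{}^{\kappa>}\kappa$ be the
union of an increasing sequence in $\spl(q)$. Then $t\in\spl(p)$. Every
$\nu\triangleleft t$ is a proper initial segment of a term of the sequence, so
$t\in q$, and hence $t\in\spl(q)$.
\end{proof}

The next lemma is the only place in the proof of Theorem~\ref{main} where the
cofinality of $\kappa$ matters.

\begin{lemma}\label{common}
Assume $\cf(\kappa)>\omega$. Let $p\in\Qtwo$, and let $A_n$, $n<\omega$, be
maximal antichains of $\Qtwo$. Then there are $q_n\in A_n$ and conditions
$r_n\subseteq p\cap q_n$ such that $\bigcap_{n<\omega}\spl(r_n)\neq\emptyset$.
\end{lemma}

\begin{proof}
Start with $r_{-1}=p$ and any $\nu_{-1}\in\spl(p)$. Given $r_{n-1}$ and
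$\nu_{n-1}\in\spl(r_{n-1})$, let $t$ be an immediate successor of $\nu_{n-1}$
in $r_{n-1}$. Choose $q_n\in A_n$ compatible with $r_{n-1}^{\la t\ra}$, a
common strengthening $r_n$ of these two conditions, and $\nu_n\in\spl(r_n)$.
Then $\nu_{n-1}\triangleleft t\trianglelefteq\nu_n$.

As $\cf(\kappa)>\omega$, the union $\nu=\bigcup_m\nu_m$ has length below
$\kappa$. For each $n$, the nodes $\nu_m$ with $m\geq n$ lie in $\spl(r_n)$,
and therefore so does $\nu$.
\end{proof}

\section{Transfer of the collapse to $\Qtwo$}

For the main theorem the following lemma is applied with
$\theta=\kappa^{<\kappa}$, in which case every condition has size at most
$\theta$.

\begin{lemma}\label{count}
Assume that $\cf(\kappa)>\omega$ and that $\Qone$ collapses $2^\kappa$ to
$\omega$. Let $\theta<2^\kappa$ be an infinite cardinal such that the
conditions of size at most $\theta$ are dense in $\Qtwo$. Then there is a
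union $A$ of countably many antichains of $\Qtwo$ such that every condition is
compatible with at least $2^\kappa$ members of $A$.
\end{lemma}

\begin{proof}
In this proof $\Vdash$ refers to $\Qone$. Fix a $\Qone$-name $\dot\tau$ for a
surjection from $\omega$ onto $(2^\kappa)^{\bV}$. For each $n$, the conditions
of size at most $\theta$ whose splitting sets all decide $\dot\tau(n)$ are
dense in $\Qtwo$, by Lemma~\ref{thin}. Let $A_n$ be a maximal antichain of
$\Qtwo$ consisting of such conditions, and let $A=\bigcup_n A_n$. For
$q\in A$ the set
\[
X(q)=\{\alpha<2^\kappa : (\exists\nu\in\spl(q))(\exists n<\omega)\;
\set_q(\nu)\Vdash\dot\tau(n)=\alpha\}
\]
has size at most $\theta$. Since $\theta<2^\kappa$, it suffices to show that
for every $p\in\Qtwo$,
\begin{equation}\label{cover}
2^\kappa=\bigcup\{X(q) : q\in A\text{ is compatible with }p\}.
\end{equation}

Let $\alpha<2^\kappa$. The set
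$\{a\in\Qone : (\exists n)\; a\Vdash\dot\tau(n)=\alpha\}$ is dense, so by
Lemma~\ref{thin} it contains all splitting sets of some condition
$p'\subseteq p$. Lemma~\ref{common} gives $q_n\in A_n$, conditions
$r_n\subseteq p'\cap q_n$, and a node $\nu$ that splits in every $r_n$. Then
$\nu$ also splits in $p'$ and in every $q_n$. Fix $n$ with
\[
\set_{p'}(\nu)\Vdash\dot\tau(n)=\alpha .
\]
The set $\set_{q_n}(\nu)$ decides $\dot\tau(n)$. It is compatible with
$\set_{p'}(\nu)$ in $\Qone$, because both contain $\set_{r_n}(\nu)$. So the
value it decides is $\alpha$, and $\alpha\in X(q_n)$. As $r_n$ witnesses that
$q_n$ is compatible with $p$, this proves \eqref{cover}.
\end{proof}

\begin{lemma}\label{label}
Let $\lambda$ be an infinite cardinal, and let $\bP$ be a forcing with a dense
subset $P$ of size at most $\lambda$. Suppose that $A$ is a union of countably
many antichains and that every condition is compatible with at least $\lambda$
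members of $A$. Then $\bP$ forces that $\lambda$ is countable.
\end{lemma}

\begin{proof}
List $P\times\lambda$ as $\la(p_\xi,\alpha_\xi):\xi<\lambda\ra$. Recursively
pick $q_\xi\in A\setminus\{q_\zeta:\zeta<\xi\}$ compatible with $p_\xi$, and
put $h(q_\xi)=\alpha_\xi$. For each $\alpha<\lambda$ the set
$h^{-1}\{\alpha\}$ is predense. So if $G$ is generic, then
$h[G\cap A]=\lambda$. But $G\cap A$ is countable, since $G$ contains at most
one member of each antichain.
\end{proof}

The two lemmas combine to give the theorem.

\begin{theorem}[Mildenberger and Shelah]\label{main}
Let $\cf(\kappa)>\omega$ and $2^{(\kappa^{<\kappa})}=2^\kappa$. If $\Qone$
collapses $2^\kappa$ to $\omega$, then $\Qtwo$ collapses $2^\kappa$ to
$\omega$.
\end{theorem}

\begin{proof}
Put $\theta=\kappa^{<\kappa}$. Every condition has size at most $\theta$, and
$\theta<2^\theta=2^\kappa$, so Lemma~\ref{count} provides a set $A$. Since
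$|\Qtwo|\leq2^\theta=2^\kappa$, Lemma~\ref{label} applies to $A$ with
$P=\bP=\Qtwo$ and $\lambda=2^\kappa$.
\end{proof}

\section{Small conditions, $\kappa$-Cohen reals and the Levy collapse}
\label{S4}

We always have $\kappa\leq2^{<\kappa}\leq\kappa^{<\kappa}$, and the second
inequality is strict when $\kappa$ is a singular strong limit. To replace
$\kappa^{<\kappa}$ by $2^{<\kappa}$ in Theorem~\ref{main}, we pass to trees
with only $\cf(\kappa)$ levels of splitting.

\begin{lemma}\label{small}
The conditions of size at most $2^{<\kappa}$ are dense in $\Qtwo$.
\end{lemma}

\begin{proof}
Let $p\in\Qtwo$. The splitting nodes above any $t\in p$ have lengths unbounded
in $\kappa$. Otherwise clause (b) of Definition~\ref{forcings} and Zorn's
lemma would give a maximal one, and clause (a) would fail at its immediate
successors.

Let $\mu=\cf(\kappa)$, and let $\la\kappa_i:i<\mu\ra$ be an increasing
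sequence of ordinals cofinal in $\kappa$. Define
$e\colon{}^{\mu>}\kappa\to\spl(p)$ by recursion on length, with $e(\emptyset)$
arbitrary. Given $e(s)$, let the $e(s\concat\la j\ra)$, $j<\kappa$, be
splitting nodes of length at least $\kappa_{\lg(s)}$ that extend pairwise
distinct immediate successors of $e(s)$. For $s$ of limit length let
$e(s)=\bigcup\{e(u):u\triangleleft s\}$. This union has length below $\kappa$
because $\lg(s)<\mu$, so it lies in $\spl(p)$.

Let $q\subseteq p$ be the tree of all initial segments of values of $e$. The
map $e$ preserves $\triangleleft$, incomparability and longest common initial
segments. Hence $\spl(q)$ is exactly the range of $e$, and $q$ satisfies (a).
An increasing sequence in $\spl(q)$ is the image of an increasing sequence in
${}^{\mu>}\kappa$; let $s$ be the union of the latter. The union of the former
is $e(s)$ if $\lg(s)<\mu$, and it has length $\kappa$ if $\lg(s)=\mu$. So $q$
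satisfies (b).

Each $s\in{}^{\mu>}\kappa$ is a subset of $\beta\times\beta$ for some
$\beta<\kappa$. Thus $|{}^{\mu>}\kappa|\leq2^{<\kappa}$, and
$|q|\leq\kappa\cdot2^{<\kappa}=2^{<\kappa}$.
\end{proof}

Two forcings are \emph{equivalent} if their Boolean completions are
isomorphic. We use the classical fact \cite[Lemma~26.7]{Jech} that a forcing
of uncountable size $\lambda$ which collapses $\lambda$ to $\omega$ is
equivalent to $\Levy(\aleph_0,\lambda)$. Parts (2) and (3) below are deduced
from part (1) as in \cite[Section~4]{MS}.

\begin{proposition}\label{levy}
Let $\cf(\kappa)>\omega$ and $2^{(2^{<\kappa})}=2^\kappa$, and suppose that
$\Qone$ collapses $2^\kappa$ to $\omega$. Then
\begin{enumerate}
\item $\Qtwo$ collapses $2^\kappa$ to $\omega$;
\item $\Qtwo$ adds a $\kappa$-Cohen real, that is, a $\bV$-generic filter for
$({}^{\kappa>}2,\trianglelefteq)^{\bV}$;
\item $\Qtwo$ is equivalent to $\Levy(\aleph_0,2^\kappa)$.
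\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\theta=2^{<\kappa}$, so that $\kappa\leq\theta<2^\theta=2^\kappa$.
The set $P$ of conditions of size at most $\theta$ is dense by
Lemma~\ref{small}, and $|P|\leq(2^\kappa)^\theta=2^\theta=2^\kappa$. Apply
Lemmas~\ref{count} and~\ref{label}.

(2) In $\bV$ the order ${}^{\kappa>}2$ has at most $2^\theta=2^\kappa$ dense
subsets. By (1) they form a countable family in the extension, so there some
filter meets them all.

(3) A forcing of size less than $2^\kappa$ does not collapse $2^\kappa$.
Hence $|P|=2^\kappa$, and the fact quoted above applies to $P$.
\end{proof}

Finally we recall from \cite[Section~2]{MS} when the assumption on $\Qone$ is
met. Shelah \cite[Theorem~0.5]{Sh} proved that $\Qone$ collapses $2^\kappa$ to
$\omega$ provided that it has an antichain of size $2^\kappa$, that
$\cf(\kappa)>\omega$, and that either $\kappa$ is regular or
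$2^{\cf(\kappa)}\leq\kappa$.

\begin{observation}
If $\cf(\kappa)>\omega$ and $2^{<\kappa}=\kappa$, then the three conclusions
of Proposition~\ref{levy} hold.
\end{observation}

\begin{proof}
Clearly $2^{(2^{<\kappa})}=2^\kappa$, and $2^{\cf(\kappa)}\leq\kappa$ if
$\kappa$ is singular. A bijection between ${}^{\kappa>}2$ and $\kappa$ turns
the cofinal branches of ${}^{\kappa>}2$ into an antichain of $\Qone$ of size
$2^\kappa$. So Shelah's theorem supplies the remaining hypothesis.
\end{proof}

\end{document}
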